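# Minimal length of a fluorescence detector for cold atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how long a laser-illuminated region must be to detect every atom in a velocity window with probability at least $1-\varepsilon$, when the intensity profile is arbitrary. Within the one-channel model we prove two sum rules that hold for all profiles, and construct profiles that approach them. At fixed detuning $\Delta$ the minimal length grows as $\ln(1/\varepsilon)$, up to a factor $\ln\ln(1/\varepsilon)$. At fixed small $\varepsilon$ it scales as $\Delta$ for large blue detuning, with a constant that is determined exactly for wide windows, and as $|\Delta|^{-1/2}$ for large red detuning.

PACS: 03.65.Nk, 03.75.Be, 42.50.-p

## 1. Introduction

An atom that enters a laser beam can be detected by the first photon it emits. It is missed if the light reflects it, which happens to slow atoms in a strong field, or if it crosses the beam without emitting, which happens to fast atoms in a weak field.

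Navarro, Egusquiza, Muga and Hegerfeldt [1] showed that both losses can be reduced together by choosing the detuning and shaping the intensity. They numerically optimized up to eight intensity steps, of total length 10 μm, for Cs atoms between 0.2 and 9 cm/s. The outcome pointed to a rising intensity and a red detuning. A search of this kind does not tell us how good the best profile is, whether more steps would drive the failure probability to zero, or what red detuning can achieve.

The objective of this paper is to answer these questions by treating all profiles at once. We show that at fixed length and detuning the worst failure probability in the window has a positive lower bound. It can be made arbitrarily small, in any given length, if and only if the detuning is allowed to go arbitrarily far to the red.

Section 2 presents the model and derives the sum rules. Section 3 constructs the profiles. Section 4 compares the upper and lower bounds and returns to the Cs example.

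## 2. Basic theory

Consider a two-level atom of mass $m$ and decay rate $\gamma$, driven with Rabi frequency $\Omega(x)$ and constant detuning $\Delta$. Suppose $\hbar\Omega/2$ and the kinetic energy are small compared with $\hbar|2\Delta+i\gamma|/2$. The undetected ground-state amplitude then moves in the potential $\hbar\Omega^2/[2(2\Delta+i\gamma)]$ [1], so that

$$-\psi''+e^{-i\varphi}w(x)\psi=k^2\psi,\qquad w=\frac{m\Omega^2}{\hbar|2\Delta+i\gamma|},\qquad \varphi=\arg(2\Delta+i\gamma)\in(0,\pi).\tag{1}$$

This is the model optimized in [1], and all our results refer to it. A *profile of length $L$* is any bounded measurable $w\ge0$ that vanishes outside an interval of length $L$. We put

$$\theta=\pi-\varphi,\qquad \tau=\tan\frac\varphi2=\frac{\sqrt{4\Delta^2+\gamma^2}-2\Delta}{\gamma}.\tag{2}$$

Thus $\tau\simeq\gamma/4\Delta$ far to the blue, $\tau=1$ on resonance, and $\tau\simeq4|\Delta|/\gamma$ far to the red.

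Let $R$ and $T$ be the reflection and transmission amplitudes for incidence from the left. The detection probability is $A(k)=1-|R|^2-|T|^2$, and we write $\Lambda(k)=-\ln[1-A(k)]$. Fix a window $0<k_1<k_2$. We define $L_\varepsilon(\Delta)$ as the infimum of the lengths of profiles with $A\ge1-\varepsilon$ on all of $[k_1,k_2]$.

The current $J=\operatorname{Im}\bar\psi\psi'$ obeys

$$J'=-w|\psi|^2\sin\varphi\le0.\tag{3}$$

The $2\times2$ scattering matrix $S(k)$ is therefore a contraction for $k>0$. One of its columns has norm $\sqrt{1-A}$ and the other has norm at most one, so

$$0\le\Lambda(k)\le-2\ln|\det S(k)|.\tag{4}$$

For electromagnetic absorbers, integrals of such logarithms are bounded by the thickness. This is Rozanov's bound [2], recently extended to scattering determinants [3]. Those arguments need passivity on the whole real frequency axis. It fails here, because $|\det S(-k)|=1/|\det S(k)|$. Trace formulas for complex Schrödinger potentials are also known [4], but the resulting estimates involve norms of the potential. We need bounds that do not depend on $w$.

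**A dispersion inequality.** Let $w$ be supported in $[0,L]$. Put $H_0=-d^2/dx^2$ and $B(s)=w^{1/2}(H_0+s)^{-1}w^{1/2}$, which is positive and of trace class for $s>0$. We use the following standard facts about the Jost function $F(k,\lambda)=1/T$ of the potential $\lambda w$ [5]; they extend from real to complex $\lambda$ by analyticity. The function $kF$ is entire in $k$, $F\to1$ as $|k|\to\infty$ in $\operatorname{Im}k\ge0$, and

$$F(i\sqrt s,\lambda)=\det[1+\lambda B(s)],\qquad F(-\bar k,\bar\lambda)=\overline{F(k,\lambda)},\qquad \det S=\frac{F(-k,\lambda)}{F(k,\lambda)}.\tag{5}$$

Zeros of $F$ with $\operatorname{Im}k>0$ correspond to eigenvalues $k^2$.

Every eigenvalue of (1) has negative imaginary part, and (3) excludes zeros of $F(k,e^{-i\varphi})$ at $k>0$. Hence

$$\Theta(E)=F(k,e^{i\varphi})/F(k,e^{-i\varphi}),\qquad E=k^2,$$

is regular for $k\ne0$ in the closed first quadrant. By (5), $|\Theta|=|\det S|\le1$ for $E>0$ and $|\Theta|=1$ for $E<0$. It is meromorphic in $k$ and bounded along these rays, so it is also regular at $k=0$. It tends to one at infinity. The maximum principle gives $|\Theta|\le1$ for $\operatorname{Im}E>0$, and so $-\ln|\Theta|$ is at least the Poisson integral of its boundary values:

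$$-\ln|\Theta(-s+iy)|\ge\frac y\pi\int_0^\infty\frac{-\ln|\det S|}{(E+s)^2+y^2}\,dE .$$

On the negative axis $\Theta(-s)=e^{2i\xi(s)}$, where $\xi(s)=\operatorname{Tr}\arg[1+e^{i\varphi}B(s)]$. Divide by $y$ and let $y\to0$. The Cauchy–Riemann equations and (4) give

$$\int_0^\infty\frac{\Lambda(k)\,k\,dk}{(k^2+s)^2}\le-2\pi\,\xi'(s),\qquad s>0.\tag{6}$$

We now bound the right-hand side in two ways.

**First sum rule.** We have $-B'(s)\ge0$, and $1+2b\cos\varphi+b^2\ge(1+b)^2\cos^2(\varphi/2)$ for $b\ge0$. Therefore

$$-\xi'=\sin\varphi\operatorname{Tr}\big[(1+2B\cos\varphi+B^2)^{-1}(-B')\big]\le-2\tau\frac{d}{ds}\operatorname{Tr}\frac{B}{1+B}=2\tau\operatorname{Tr}w(H+s)^{-2}.$$

Here $H=H_0+w$ is self-adjoint, and we used $B(1+B)^{-1}=w^{1/2}(H+s)^{-1}w^{1/2}$. Insert this in (6), multiply by $(s-\kappa^2)^{-1/2}$ and integrate over $s>\kappa^2$. The result is

$$\int_0^\infty\frac{\Lambda(k)\,k\,dk}{(k^2+\kappa^2)^{3/2}}\le4\pi\tau\operatorname{Tr}w(H+\kappa^2)^{-3/2}.\tag{7}$$

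To estimate the trace, enclose $H$ in a box $(-X,L+X)$ with Dirichlet walls. Let $E_n$ be the eigenvalues, $K_n$ the kinetic energies of the eigenstates, and $Z(t)=\sum_ne^{-tE_n}$. We need an inequality from the work of Harrell and Stubbe [6], whose short proof we recall. The matrix elements of $x$ satisfy

$$\sum_m(E_m-E_n)|x_{mn}|^2=1,\qquad \sum_m(E_m-E_n)^2|x_{mn}|^2=4K_n .$$

Symmetrizing, and using the convexity of the exponential,

$$\begin{aligned}Z&=\tfrac12\sum_{m,n}(E_m-E_n)(e^{-tE_n}-e^{-tE_m})|x_{mn}|^2\\&\le\tfrac t4\sum_{m,n}(E_m-E_n)^2(e^{-tE_n}+e^{-tE_m})|x_{mn}|^2=2t\sum_nK_ne^{-tE_n}.\end{aligned}$$

It follows that $\operatorname{Tr}we^{-tH}=\sum_n(E_n-K_n)e^{-tE_n}\le-t^{-1/2}(t^{1/2}Z)'$.

Since $w\ge0$, $Z$ is at most the trace for the empty box. By the min–max principle it is at least the trace for two empty boxes of length $X$. Hence

$$\frac{2X}{\sqrt{4\pi t}}-1\le Z(t)\le\frac{L+2X}{\sqrt{4\pi t}}.$$

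An integration by parts now gives

$$\int_0^\infty t^{1/2}e^{-\kappa^2t}\operatorname{Tr}we^{-tH}\,dt\le\frac{L+2X}{\sqrt{4\pi}}-\kappa^2\int_0^\infty t^{1/2}e^{-\kappa^2t}Z\,dt\le\frac{L}{2\sqrt\pi}+\frac{\sqrt\pi}{2\kappa}.$$

The size of the box has cancelled. As $X\to\infty$ the heat kernel increases to that of the whole line, and the left side tends to $\frac{\sqrt\pi}2\operatorname{Tr}w(H+\kappa^2)^{-3/2}$. Together with (7) this proves that, *for every profile of length $L$ and every $\kappa>0$,*

$$\boxed{\;\int_0^\infty\frac{\Lambda(k)\,k\,dk}{(k^2+\kappa^2)^{3/2}}\le4\tau\Big(L+\frac\pi\kappa\Big).\;}\tag{8}$$

**Second sum rule.** For large $\tau$ one can do better. Integrating (6) from $s$ to $\kappa^2>s$ gives

$$\int_0^\infty\Lambda(k)\Big[\frac1{k^2+s}-\frac1{k^2+\kappa^2}\Big]k\,dk\le2\pi[\xi(s)-\xi(\kappa^2)].\tag{9}$$

The kernel of $(H_0+s)^{-1}$, restricted to $[0,L]$, is the Green function of the quadratic form

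$$Q_s[u]=\int_0^L(|u'|^2+s|u|^2)\,dx+\sqrt s\,\big(|u(0)|^2+|u(L)|^2\big)$$

on the Sobolev space $H^1(0,L)$. The difference $Q_{\kappa^2}-Q_s$ is positive and compact on this space. So there is a basis $u_n$, orthonormal for $Q_s$ and orthogonal for $Q_{\kappa^2}$, with $Q_{\kappa^2}[u_n]=r_n^2$ and $r_1\ge r_2\ge\dots\ge1$.

Let $p_n=n\pi/L$. The functions that vanish at both ends and are orthogonal to $\sin p_1x,\dots,\sin p_{n-1}x$ form a subspace of codimension $n+1$. On it $Q_{\kappa^2}\le(1+\kappa^2/p_n^2)Q_s$. The min–max principle gives $r_{n+2}^2\le1+\kappa^2/p_n^2$, and hence

$$\frac{r_{n+2}-1}{r_{n+2}+1}\le\frac{\kappa^2}{4p_n^2},\qquad n\ge1.\tag{10}$$

With $v_n=w^{1/2}u_n$ we have the trace-norm convergent sums

$$B(s)=\sum_n|v_n\rangle\langle v_n|,\qquad B(\kappa^2)=\sum_nr_n^{-2}|v_n\rangle\langle v_n|.$$

We pass from the first to the second one term at a time. Let $C\ge0$ be the sum of the other terms at step $n$. Then

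$$\det[1+e^{i\varphi}(C+c|v_n\rangle\langle v_n|)]=(1+cz)\det(1+e^{i\varphi}C),\qquad z=\langle v_n|(e^{-i\varphi}+C)^{-1}|v_n\rangle,$$

and $\chi=\arg z$ lies in $[0,\varphi]$. The derivative of $\arg(1+e^{t+i\chi})$ with respect to $t$ is $\sin\chi/(2\cosh t+2\cos\chi)$, which is even and decreases with $|t|$. The phase lost in the step is therefore largest when $|z|=r_n$:

$$\arg(1+z)-\arg(1+z/r_n^2)\le2\arctan\Big(\frac{r_n-1}{r_n+1}\tan\frac\chi2\Big)\le2\arctan\Big(\tau\,\frac{r_n-1}{r_n+1}\Big).$$

The first two steps lose at most $\varphi$ each. By (10), all the others together lose at most

$$\frac L\pi\int_0^\infty2\arctan\frac{\tau\kappa^2}{4p^2}\,dp=\kappa L\sqrt{\tau/2}.$$

The phase of the determinant is continuous in trace norm, so $\xi(s)-\xi(\kappa^2)\le\kappa L\sqrt{\tau/2}+2\varphi$. Letting $s\to0$ in (9) proves that, *for every profile of length $L$ and every $\kappa>0$,*

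$$\boxed{\;\int_0^\infty\frac{\Lambda(k)\,\kappa^2\,dk}{k\,(k^2+\kappa^2)}\le\pi\sqrt{2\tau}\,\kappa L+4\pi\varphi.\;}\tag{11}$$

## 3. Optimization

As noted in [1], choosing a profile is close to designing an absorbing potential for a scattering calculation; see [7] for a review. Perfect absorption at one wavenumber [8], or at finitely many [9], is possible in any length. Those constructions leave the phase of the potential free, whereas in (1) it is constant. Semiclassical designs [10, 11] work well over broad ranges, but are not proved optimal among all profiles. For gradual absorbers the reflection falls with the length at a rate set by the smoothness of the onset [12]. Potentials analytic in a half-plane do not reflect at all [13], but have infinite tails.

We give three constructions that respect the constant phase and the finite length. They use two elementary estimates. For a solution with any complex potential $V$, define $\alpha(x)$ and $\beta(x)$ by

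$$\psi=\alpha e^{ikx}+\beta e^{-ikx},\qquad\psi'=ik(\alpha e^{ikx}-\beta e^{-ikx}).$$

Then $J=k(|\alpha|^2-|\beta|^2)$ and $|\alpha'|+|\beta'|\le|V|(|\alpha|+|\beta|)/k$. By Gronwall's inequality, the changes across an interval satisfy

$$|\delta\alpha|+|\delta\beta|\le(e^{I}-1)(|\alpha|+|\beta|),\qquad I=\frac1k\int|V|\,dx,\tag{12}$$

with the right side taken at either end.

Next, cut a profile off outside $[x_-,x_+]$. The matrix $S$ of the truncated profile maps the incoming amplitudes $\alpha(x_-),\beta(x_+)$ of any solution to the outgoing ones $\beta(x_-),\alpha(x_+)$. Since $S$ is a contraction, the triangle inequality gives

$$\sqrt{1-A}\le\frac{|\beta(x_-)|+\big(|\psi(x_+)|^2+|\psi'(x_+)|^2/k^2\big)^{1/2}}{|\alpha(x_-)|}.\tag{13}$$

All estimates below are uniform for $k\in[k_1,k_2]$.

**Fixed detuning.** We combine a shift to complex $x$, as in [13], with a double-exponential onset of the kind used in numerical quadrature [14]. For large $N$ let

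$$w(x)=\frac{3k_2^2\,e^{-u}}{1+Mu},\qquad u=e^{-x/a},\qquad a=\frac{3N}{2\varphi k_1},\qquad M=\frac{24ak_2^2}{k_1}.\tag{14}$$

The solution that decays as $x\to+\infty$ is a Frobenius series in $u$. It continues analytically to the strip $0\le\operatorname{Im}x\le y$, where $y=a\varphi/3$, and decays to the right throughout the strip. To the left, $w$ vanishes double-exponentially and uniformly in the strip. Hence $\alpha$ and $\beta$ tend to limits $\alpha_\infty$ and $\beta_\infty$ that do not depend on $\operatorname{Im}x$.

The function $\psi(x+iy)$ of real $x$ has amplitudes $\tilde\alpha=\alpha e^{-ky}$ and $\tilde\beta=\beta e^{ky}$. On this line $u=|u|e^{-i\varphi/3}$. For $x\ge0$ we have $|u|\le1$, so $0\le\arg w\le2\varphi/3$ and the shifted potential is still absorbing. The current at $x=0$ is then nonnegative, that is, $|\tilde\beta(0)|\le|\tilde\alpha(0)|$.

For $x<0$ we have $|w|\le3k_2^2/(M|u|)$, so $I\le1/8$ on this half-line. By (12), each amplitude changes by less than $|\tilde\alpha(0)|/3$. Therefore

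$$|\beta_\infty/\alpha_\infty|\le2e^{-2ky}\le2e^{-N}.$$

Return to the real axis, normalize $\alpha_\infty=1$, and take $x_-=-a\ln N$. On $(-\infty,x_-)$ we have $I\le e^{-N}/8$. Hence $\alpha(x_-)=1+O(e^{-N})$ and $\beta(x_-)=O(e^{-N})$.

For $x\ge x_0=a\ln(8M)$ we have $2k_2^2\le w\le3k_2^2$. Put $c=\cos(\varphi/2)$ and $P=-\operatorname{Re}(e^{i\varphi/2}\bar\psi\psi')$. Then $P(\infty)=0$ and

$$-P'=c\big[|\psi'|^2+(w-k^2)|\psi|^2\big]\ge c\big[|\psi'|^2+k_2^2|\psi|^2\big]\ge2ck_2|P|.$$

It follows that

$$ck_2^2\int_x^\infty|\psi|^2\le P(x)\le P(x_0)\,e^{-2ck_2(x-x_0)}.$$

Since $|\psi''|\le4k_2^2|\psi|$, the quantity $|\psi(x)|^2+|\psi'(x)|^2/k^2$ is at most a constant, independent of $N$, times $\int_x^\infty|\psi|^2$. Equation (3) gives $\sin\varphi\int w|\psi|^2\le k$, so $P(x_0)$ is bounded independently of $N$. Both $\psi$ and $\psi'$ are therefore $O(e^{-N})$ at $x_+=x_0+N/(ck_2)$.

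By (13), the truncated profile has $1-A=O(e^{-2N})$. Its length is $3N\ln N/(\varphi k_1)+O(N)$. Taking $N=\frac12\ln(1/\varepsilon)+O(1)$ yields

$$k_1L_\varepsilon\le\Big(\frac3{2\varphi}+o(1)\Big)\ln\frac1\varepsilon\,\ln\ln\frac1\varepsilon\qquad(\varepsilon\to0).\tag{15}$$

**Large blue detuning.** Fix $0<k_0<k_1$ and $\Lambda_0>\ln(1/\varepsilon)$, and let $\varphi\to0$. We use half of a Pöschl–Teller potential,

$$w(x)=\frac{k_0^2}{\cos^2\sigma x}\quad(0\le x<\ell),\qquad\ell=\frac{\Lambda_0}{2\varphi k_0},\qquad\sigma=\frac\pi{2\ell}.\tag{16}$$

It is preceded, on $[-d,0]$, by a smooth monotone ramp of fixed shape from $0$ to $k_0^2$.

Define $\nu$ by $\nu(\nu-1)=e^{-i\varphi}k_0^2/\sigma^2$ with $\operatorname{Re}\nu>1$, and put $y=(k/\sigma-\nu)/2$. The solution

$$\psi=\cos^\nu(\sigma x)\;{}_2F_1\big(y+\nu,\,-y;\,\nu+\tfrac12;\,\cos^2\sigma x\big)$$

vanishes at $\ell$ together with its derivative. Gauss's connection formula and the reflection formula for $\Gamma$ [15] give

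$$\frac{\psi'(0)}{\psi(0)}=2\sigma\tan(\pi y)\,\frac{\Gamma(y+1)\,\Gamma(y+\nu+\frac12)}{\Gamma(y+\frac12)\,\Gamma(y+\nu)}.$$

As $\varphi\to0$ we have $\nu=\frac12+k_0e^{-i\varphi/2}/\sigma+O(\sigma)$. Hence $\operatorname{Re}y\to+\infty$ and $\operatorname{Im}y\to\Lambda_0/4\pi$. By Stirling's formula, $\psi'(0)/\psi(0)=q\tan\pi y+o(1)$, where $q=(k^2-k_0^2)^{1/2}$. The ratio of the backward to the forward wave at $x=0$ thus satisfies

$$\left|\frac{iq\psi-\psi'}{iq\psi+\psi'}\right|=|e^{2\pi iy}|+o(1)\to e^{-\Lambda_0/2}.$$

At fixed $d$ the ramp becomes a real potential without turning points. The Liouville–Green approximation holds on it with error $O(1/d)$ [15, §2.7(iii)], and preserves the modulus of this ratio. So $|\beta/\alpha|=e^{-\Lambda_0/2}+O(1/d)+o(1)$ at $x=-d$.

Choose $d$ large and then $\varphi$ small, so that this ratio is below $\sqrt\varepsilon$ throughout the window. Then cut the profile off close enough to $\ell$ and apply (13). This gives $L_\varepsilon\le d+\ell$. Letting $k_0\to k_1$ and $\Lambda_0\to\ln(1/\varepsilon)$,

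$$\limsup_{\varphi\to0}\,2\varphi k_1L_\varepsilon\le\ln(1/\varepsilon).\tag{17}$$

**Large red detuning.** Now let $\theta\to0$, so that the potential $-e^{i\theta}w$ is attractive and nearly real. We arrange square steps like a coupled-cavity microwave filter [16].

In terms of $z=\psi/\psi'$, the reflection amplitude is $R=(ikz(0)-1)/(ikz(0)+1)$. We therefore want $z(0)$ close to $1/(ik)$. For $\zeta=k^2+i\eta$,

$$\frac1{i\sqrt\zeta}=\frac1\pi\int_0^\infty\frac{dt}{\sqrt t\,(\zeta-t)}.$$

Choose $\eta>0$ small and replace the integral by a finite Riemann sum. This approximates $1/(ik)$ on the window as closely as we wish. The sum has real poles and positive residues, so it has a finite Jacobi continued fraction

$$G(\zeta)=\cfrac{b_0^2}{\zeta-e_1-\cfrac{b_1^2}{\zeta-e_2-\dots-\cfrac{b_{n-1}^2}{\zeta-e_n}}},\qquad e_j\in\mathbb R,\quad b_j>0.\tag{18}$$

Fix these data so that $|(ikG-1)/(ikG+1)|^2\le\varepsilon/2$ on the window. They do not depend on $\theta$.

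Put $h=\pi\sqrt{\theta/\eta}$, $\mu=h^3/2\pi^2$ and $b_n=1$. From left to right the profile consists of layers $C_0,D_1,C_1,\dots,D_n,C_n$:

- The cavity $D_j$ has thickness $h$ and $w=\pi^2/h^2-e_j$, which is positive for small $h$.
- The coupler $C_j$ has thickness $\pi/(2P_j)$ and $w=P_j^2$, where $P_0=1/(b_0\sqrt\mu)$ and $P_j=1/(b_j\mu)$ for $j\ge1$.

The total length is $nh+O(h^{3/2})$. For a layer of thickness $d$ and wavenumber $p=(k^2+e^{i\theta}w)^{1/2}$, the values at the left and right edges are related by

$$z_l=\frac{z_r\cos pd-p^{-1}\sin pd}{\cos pd+pz_r\sin pd},\qquad\frac{\psi'_l}{\psi'_r}=\cos pd+pz_r\sin pd.\tag{19}$$

In a cavity, $pd=\pi+h^2(\zeta-e_j)/2\pi+O(h^4)$. In a coupler, $p=P_j[1+O(h^2)]$ and $pd=\pi/2+O(h^2)$.

Write $z=-\mu Y$ at the internal edges, and start from $z=1/(ik)$ at the exit. As $h\to0$, (19) gives:

- $C_n$ produces $Y=O(h^2)$.
- $D_j$ maps $Y$ to $Y+\zeta-e_j+o(1)$.
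- $C_j$, for $1\le j<n$, maps $Y$ to $-b_j^2/Y+o(1)$.
- $C_0$ gives $z(0)=b_0^2/Y+o(1)$, because $h^2\ll\sqrt\mu$.

The limiting $Y$ in each denominator has imaginary part at least $\eta$, so the errors remain $o(1)$. Hence $z(0)\to G(\zeta)$.

The ratio $|\psi_l'/\psi_r'|$ is of exact order $1/\mu$ for $C_n$, $\sqrt\mu$ for $C_0$, and $1$ for the other layers. Since $|\psi'(0)|\le2k$, we get $T=O(\sqrt\mu)$. Thus $1-A\le\varepsilon$ for all small $\theta$, and

$$\limsup_{\theta\to0}\,L_\varepsilon/\sqrt\theta\le n\pi/\sqrt\eta<\infty.\tag{20}$$

## 4. Results and discussion

Insert $\Lambda\ge\ln(1/\varepsilon)$ on the window, and $\Lambda\ge0$ elsewhere, in (8). The weight integrates over the window to at least $k_1^{-1}-k_2^{-1}-\kappa^2/2k_1^3$. Optimizing over $\kappa$ gives, *for every $\Delta$ and $\varepsilon$,*

$$k_1L_\varepsilon\ge\Big(1-\frac{k_1}{k_2}\Big)U-\frac32(\pi^2U)^{1/3},\qquad U=\frac{\ln(1/\varepsilon)}{4\tau}.\tag{21}$$

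At fixed length and detuning, therefore, no increase in the number of steps or in the intensity can drive the failure probability to zero.

Combining (21) with (15), *at any fixed detuning and as $\varepsilon\to0$,*

$$\frac{1-k_1/k_2-o(1)}{4\tau}\,\ln\frac1\varepsilon\;\le\;k_1L_\varepsilon\;\le\;\frac{3+o(1)}{2\varphi}\,\ln\frac1\varepsilon\,\ln\ln\frac1\varepsilon.\tag{22}$$

The case $\Delta=0$ also applies to the purely imaginary absorbing potentials used in numerical scattering calculations.

Combining (21) with (17), *for every $\varepsilon\in(0,1)$ and as $\Delta\to+\infty$,*

$$1-\frac{k_1}{k_2}-o(1)\;\le\;\frac{\gamma\,k_1L_\varepsilon}{\Delta\,\ln(1/\varepsilon)}\;\le\;1+o(1).\tag{23}$$

For the window of [1], where $k_2/k_1=45$, this fixes the asymptotic minimal length to within 2.3%. The two sides meet as $k_2/k_1\to\infty$. In that limit the profile (16) is optimal, and the factor 4 in (8) cannot be replaced by a smaller constant.

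On the red side, (11) gives

$$\pi\sqrt{2\tau}\,\kappa L_\varepsilon\ge\frac12\ln\frac1\varepsilon\;\ln\frac{k_2^2(k_1^2+\kappa^2)}{k_1^2(k_2^2+\kappa^2)}-4\pi^2 .$$

The right side is positive for a large fixed $\kappa$ whenever $\ln(1/\varepsilon)\ln(k_2/k_1)>4\pi^2$. For the window of [1], $\varepsilon\le3\times10^{-5}$ suffices. Together with (20), *for such $\varepsilon$ and as $\Delta\to-\infty$,*

$$c_1\sqrt{\gamma/|\Delta|}\;\le\;k_1L_\varepsilon\;\le\;c_2\sqrt{\gamma/|\Delta|}.\tag{24}$$

The positive constants depend only on $\varepsilon$ and $k_2/k_1$, and the upper bound holds for every $\varepsilon$.

By (21) and (20), the failure probability in a given length can be made arbitrarily small if and only if $\Delta/\gamma$ is allowed to be unbounded below. This gives a precise form to the preference for red detuning seen in [1]. It also shows that no bound of Rozanov's type can hold here independently of the detuning.

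**The Cs example.** The parameters of [1] are $L=10$ μm and $\gamma=33.3\times10^6$ s$^{-1}$, with $k_1L=41.85$ and $k_2=45k_1$. At this size a plain exponential is enough. Take

$$w=k_2^2\,e^{(x-L)/a}\quad(0\le x\le L),\qquad a=L/17,\qquad\theta=0.2 .\tag{25}$$

This means $\Delta\approx-2.47\gamma$ and $\Omega(x)\approx1.6\gamma\,e^{(x-L)/2a}$.

For the untruncated exponential, the decaying solution is the Bessel function $K_{i\nu}(\rho)$, with $\nu=2ka$ and $\rho=2ak_2e^{-i\varphi/2}e^{(x-L)/2a}$. In the window $4.92<\nu<221.6$. The small-argument form of $K_{i\nu}$ [15] gives

$$|\beta_\infty/\alpha_\infty|=e^{-\nu\varphi}<10^{-6},\qquad|\alpha_\infty|=\tfrac12|\Gamma(i\nu)|\,e^{\nu\varphi/2}\ge\sqrt{\pi/2\nu}\;e^{-\nu\theta/2}.$$

Normalize $\alpha_\infty=1$. On $x<0$ we have $I\le ak_2^2e^{-17}/k_1<2.07\times10^{-4}$. By (12), $|\beta(0)|<2.1\times10^{-4}$ and $|\alpha(0)|>0.999$.

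At $x=L$ we use $K_{i\nu}(\rho)=\frac12\int_{-\infty}^\infty e^{-\rho\cosh t+i\nu t}dt$ and shift $t$ by $0.07i$. Then

$$\operatorname{Re}[\rho\cosh(t+0.07i)]=g\cosh(t+t_0),\qquad g=|\rho|\sqrt{\sin0.03\,\sin0.17}>15.78,\qquad\cosh t_0<1.4 .$$

Since $K_0(g)\le K_1(g)\le\sqrt{\pi/2g}\,(1+1/g)e^{-g}$, we obtain

$$|\psi(L)|\le W,\qquad\frac{|\psi'(L)|}k\le1.4\,\frac{k_2}k\,W,\qquad W=\sqrt{\nu/g}\,(1+1/g)\,e^{0.03\nu-g}.$$

The first bound increases with $\nu$. The second is log-convex in $\nu$ and is larger at the upper end of the window. Both are therefore largest at $k_2$, where $W<4.35\times10^{-4}$. Equation (13) gives $\sqrt{1-A}<9.7\times10^{-4}$, that is,

$$A>1-10^{-6}\quad\text{for every velocity between 0.2 and 9 cm/s}.\tag{26}$$

This is a guarantee on the whole interval, whereas [1] maximized an average over 100 velocities. In the other direction, $\Delta\ge4.1\gamma$ and $\varepsilon=10^{-6}$ give $U>56$ in (21), so that $k_1L_\varepsilon>42$. At these blue detunings no profile of length 10 μm achieves (26).

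**Scope.** The lower bounds remain valid under any further restriction on the intensity or its spatial resolution. The profile (14) has $w\le3k_2^2$ for every $\varepsilon$, so it is weakly driven whenever the low-energy condition is well satisfied. The blue and red constructions use high local intensities, and the red one uses very thin layers. They establish the limits of model (1), and describe a real atom only where the conditions stated before (1) hold. In (25), the ratio $\Omega/|2\Delta+i\gamma|$ reaches about 0.3 and the corresponding energy ratio about 0.1. We have not bounded the two-channel corrections to (26).

Two gaps remain within the model. We do not know whether the factor $\ln\ln(1/\varepsilon)$ in (22) can be removed, and we have not matched the constants in (24).

## References

[1] Navarro B, Egusquiza I L, Muga J G and Hegerfeldt G C 2003 arXiv:quant-ph/0305075

[2] Rozanov K N 2000 *IEEE Trans. Antennas Propag.* **48** 1230

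[3] Han N, Zhao R, Yang S, Li M, Chen H and Yang Y 2026 arXiv:2608.10427

[4] Korotyaev E 2019 arXiv:1909.08454

[5] Jost R and Pais A 1951 *Phys. Rev.* **82** 840; Simon B 2000 *J. Funct. Anal.* **178** 396

[6] Harrell E M and Stubbe J 1997 *Trans. Amer. Math. Soc.* **349** 1797; Stubbe J 2008 arXiv:0810.1573, proof of Theorem 1.2

[7] Muga J G, Palao J P, Navarro B and Egusquiza I L 2004 *Phys. Rep.* **395** 357

[8] Brouard S, Macías D and Muga J G 1994 *J. Phys. A* **27** L439

[9] Palao J P, Muga J G and Sala R 1998 *Phys. Rev. Lett.* **80** 5469

[10] Manolopoulos D E 2002 *J. Chem. Phys.* **117** 9552

[11] Soley M B, Avanaki K N and Heller E J 2021 *Phys. Rev. A* **103** L041301

[12] Oskooi A F, Zhang L, Avniel Y and Johnson S G 2008 *Opt. Express* **16** 11376

[13] Horsley S A R, Artoni M and La Rocca G C 2015 *Nature Photon.* **9** 436; Horsley S A R, King C G and Philbin T G 2015 arXiv:1508.04461

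[14] Takahasi H and Mori M 1974 *Publ. RIMS Kyoto Univ.* **9** 721

[15] Olver F W J *et al* (eds) 2010 *NIST Handbook of Mathematical Functions* (Cambridge University Press), chapters 2, 5, 10 and 15

[16] Cohn S B 1957 *Proc. IRE* **45** 187
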